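# The Kolmogorov–Erdős–Feller Test for Weighted Sums of Functionals of Long-Memory Gaussian Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the upper and lower classes of weighted sums of nonlinear functionals of a long-memory Gaussian sequence, for every Hermite rank $m\ge2$ and every square-integrable functional. After normalization and an $m$-th root, the criterion is an integral test that involves neither the rank nor the weights. The same test governs Hermite processes of every order, at zero and at infinity. We also find the exact tail, including the constant, of every Hermite distribution. The analytic core is a proof that the variational problem behind the iterated-logarithm constant has a unique and nondegenerate maximizer.

## 1. Introduction

The *law of the iterated logarithm* (LIL) locates the almost-sure envelope of a sequence of partial sums up to a factor $1+o(1)$. Its definitive form is the integral test of Kolmogorov, Erdős (1942) and Feller (1943), which decides for every monotone boundary whether it is crossed infinitely often. Such tests were obtained for Gaussian processes by Watanabe (1970), and for sums of strongly dependent Gaussian variables by Lai and Stout (1978).

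We consider
$$S_n=\sum_{t=1}^n a_tG(X_t),$$
where $\{X_t\}$ is stationary Gaussian with covariance regularly varying of index $-\alpha$, the function $G$ has Hermite rank $m\ge2$, and the weights are regularly varying of index $-d$. When $\alpha m<1$ these sums are not asymptotically normal. Taqqu (1977) reduced their LIL to the leading Wiener chaos, and Mori and Oodaira (1986, 1987) proved it for constant weights. Moldavskaya (2026a) treated regularly varying weights and showed that
$$\limsup_{n\to\infty}\frac{|S_n|}{A_n(2\log\log n)^{m/2}}=\Lambda_m\quad\text{a.s.},\qquad A_n^2=\operatorname{Var}S_n ,\tag{1.1}$$
where $\Lambda_m$ is the value of a variational problem.

This leaves the question: *exactly which boundaries does $S_n$ cross infinitely often?* Formula (1.1) does not even decide it for the boundary $\Lambda_mA_n(2\log\log n)^{m/2}$.

The LIL needs tail probabilities only on the logarithmic scale, where the general theory of Gaussian chaos supplies them. An integral test needs them up to a bounded factor. At that precision they depend on the set of maximizers of the variational problem and on the second variation there. For $m=2$ this is a linear eigenvalue problem. For $m\ge3$ it is a nonlinear singular integral equation.

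We prove three results.

First, we give the integral test (Theorem 3.1). Under a mild condition on the slowly varying factors it states that, for nondecreasing $\phi$,
$$S_n>\Lambda_mA_n\phi_n^m\ \text{ infinitely often}\quad\Longleftrightarrow\quad\sum_n\frac1n\,\phi_n^{\alpha/(2-\alpha)}e^{-\phi_n^2/2}=\infty .$$
This is the series for fractional Brownian motion of index $1-\alpha/2$. The self-similarity index of the limit of $S_n$ does not enter.

Second, we prove that the maximizer is unique and nondegenerate throughout the parameter range (Theorem 3.3).

Third, we obtain exact tail asymptotics for $S_n$ and for the Hermite distributions (Theorem 3.4 and Corollary 3.5).

To our knowledge, the test for $S_n$ is new for every $m\ge2$ even without weights, and the statements on Hermite processes are new for every $m\ge3$. Table 1 compares these results with earlier work.

**Table 1.** Related results.

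| Reference | Existing result | Relation to this paper |
|---|---|---|
| Lai and Stout (1978) | Upper and lower classes for Gaussian sums | Rank one, without weights |
| Mori and Oodaira (1986, 1987); Goodman and Kuelbs (1993) | Functional LILs and clustering rates for multiple integrals | We give a necessary and sufficient test at the edge of the cluster set |
| Moldavskaya (2026a) | Weighted functional LIL and (1.1), under spectral and smoothness conditions | Our test contains (1.1) and needs neither condition |
| Borell (1978); Ledoux (1990); Moldavskaya (2026b) | Logarithmic tails of chaos; high-rank limits of the Hermite tail constants | We find an asymptotic equivalent of the tail itself |
| Zolotarev (1961); Albin (1998a,b) | Tails of quadratic forms; extremes of the Rosenblatt process | Rank two |
| Ben Arous (1988); Hashorva, Korshunov and Piterbarg (2015) | Laplace asymptotics, assuming nondegeneracy | We prove nondegeneracy, uniformly in $n$ |

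Two earlier ideas are used in the proofs. For nondegeneracy we perturb by transport and apply Jensen's inequality to difference quotients. This device comes from work on one-dimensional aggregation–diffusion equations by Calvez, Carrillo and Hoffmann (2017) and Carrillo, Hoffmann, Mainini and Volzone (2018). Here we must also handle the boundary and the weight. For the tails we follow Borell and Ledoux in splitting a Gaussian vector into a typical part and a shift. We apply the splitting only orthogonally to the maximizer, which preserves the correct polynomial factor.

Sections 2 and 3 contain the assumptions and results. Section 4 removes the higher chaoses. Sections 5 and 6 treat the variational problem and its discrete version. Sections 7 and 8 give the upper and lower estimates, and Section 9 proves the tests. Routine estimates are in the Appendix.

## 2. Assumptions and notation

Let $\{X_t\}_{t\ge1}$ be a centered stationary Gaussian sequence with unit variance and covariance $\rho$. Let $H_j$ be the monic Hermite polynomials.

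**(A1)** (Long memory). For $h\ge1$, $\rho(h)=h^{-\alpha}L(h)$, where $\alpha>0$ and $L$ is slowly varying and eventually positive.

**(A2)** (Hermite rank). $G=\sum_{j\ge m}J_jH_j/j!$ is square integrable for the standard Gaussian measure, with $m\ge2$ and $J_m>0$.

**(A3)** (Weights). $a_t=t^{-d}\ell(t)>0$, where $\ell$ is slowly varying.

We always assume (A1)–(A3) and work in the regime of Moldavskaya (2026a),
$$\alpha m<1,\qquad 2d+\alpha m<1 .\tag{2.1}$$
The case $J_m<0$ follows on replacing $G$ by $-G$. Changing finitely many weights changes $S_n$ by a fixed random variable, which is negligible below. The next condition is used only in Corollary 3.2.

**(A4)** Uniformly for $n/\log n\le k\le n$, both $L(k)/L(n)$ and $\ell(k)/\ell(n)$ equal $1+O(1/\log\log n)$.

It holds for fractional Gaussian noise and FARIMA sequences, with weights that are powers times powers of the logarithm.

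Put $p=m-1$, $q=m/p$, $H=1-d-\alpha m/2$ and $\beta=1-\alpha/2$. Write $\bar\Phi$ for the standard normal tail. Positive constants $c,C$ depend only on the model and may change from line to line.

Realize $X_t=W(e_t)$, where $W$ is isonormal over a Hilbert space $\mathfrak H$ spanned by the unit vectors $e_t$. Set
$$T_n=\sum_{t\le n}a_tH_m(X_t),\qquad R_n=S_n-\frac{J_m}{m!}T_n,\qquad v_n=na_n\rho(n)^{m/2}.$$
The sequence $v_n$ is regularly varying of index $H$. Our normalization is
$$\lambda_n=\max_{\|\xi\|=1}\sum_{t\le n}a_t|\langle e_t,\xi\rangle|^m,\qquad B_n=\frac{J_m}{m!}\lambda_n,\qquad F_n=\frac{T_n}{\lambda_n}.$$
For $m=2$, $\lambda_n$ is the largest eigenvalue of the matrix $(\sqrt{a_sa_t}\,\rho(s-t))_{s,t\le n}$.

Let $\sigma_n^2=\operatorname{Var}(X_1+\dots+X_n)$. For $r\ge1$ define
$$b(n,r)=\min\{k\ge1:\sigma_k\ge\sigma_n/r\},\qquad \nu(n,r)=\frac n{b(n,r)},\qquad \Pi(n,r)=\nu(n,r)\bar\Phi(r).$$

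Finally, let $w(x)=x^{-d}$ on $(0,1)$, $K(x)=|x|^{-\alpha}$, and
$$\mathcal Kg(x)=\int_0^1K(x-y)g(y)w(y)\,dy,\qquad \kappa=\sup_{\|g\|_{L^q(w)}\le1}\int_0^1g\,\mathcal Kg\,w\,dx .\tag{2.2}$$
With $I=\int_0^1\!\int_0^1w(x)w(y)|x-y|^{-\alpha m}dx\,dy$, put $\Lambda_m=\kappa^{m/2}(m!\,I)^{-1/2}$.

## 3. Main results

**Theorem 3.1 (Integral test).** *We have $B_n\sim\Lambda_mA_n$. Let $\phi_n\ge1$ be nondecreasing, and put*
$$\mathcal I(\phi)=\sum_n\frac{\bar\Phi(\phi_n)}{b(n,\phi_n)} .$$
*Then*
$$\mathbb P(S_n>B_n\phi_n^m\text{ i.o.})=\mathbb P(|S_n|>B_n\phi_n^m\text{ i.o.})=\begin{cases}0,&\mathcal I(\phi)<\infty,\\ 1,&\mathcal I(\phi)=\infty.\end{cases}$$

The choices $\phi_n^2=(2\pm\varepsilon)\log\log n$ give (1.1), so $\Lambda_m$ is the constant found there.

**Corollary 3.2 (Explicit form).** *Under* (A4), *Theorem 3.1 holds with $B_n$ replaced by $\Lambda_mA_n$ and $\mathcal I(\phi)$ replaced by $\sum_nn^{-1}\phi_n^{\alpha/(2-\alpha)}e^{-\phi_n^2/2}$. In particular,*
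$$\limsup_{n\to\infty}\frac{\big(|S_n|/(\Lambda_mA_n)\big)^{2/m}-2\log\log n}{\log\log\log n}=\frac{4-\alpha}{2-\alpha}\quad\text{a.s.}$$

Let $\mathcal S=\{v\in C[0,1]:v\ge0,\ \|v\|_{L^m(w)}=1\}$ and $\Psi(v)=\mathcal K(v^p)/\|\mathcal K(v^p)\|_{L^m(w)}$.

**Theorem 3.3 (The maximizer).** *The map $\Psi$ has exactly one fixed point $u$ in $\mathcal S$, and every orbit converges to it uniformly. The function $u$ is positive, $\mathcal K(u^p)=\kappa u$, and the only maximizers in (2.2) are $\pm u^p$. The operator $z\mapsto\kappa^{-1}\mathcal K(u^{m-2}z)$ on $L^2(wu^{m-2})$ is Hilbert–Schmidt, and its eigenvalues $\mu_1\ge\mu_2\ge\dots\ge0$ satisfy*
$$\mu_1=1,\qquad \mu_2<\frac1{m-1}.$$

This also proves convergence of the iteration underlying the numerical values of $\Lambda_m$ in Moldavskaya (2026a). Put $\epsilon_m=2$ for even $m$ and $\epsilon_m=1$ for odd $m$, and define
$$\mathcal C=\epsilon_m\,e^{-p/2}\prod_{j\ge2}\frac{e^{-p\mu_j/2}}{\sqrt{1-p\mu_j}}\in(0,\infty).$$

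**Theorem 3.4 (Exact tails).** *There is $c_0>0$ such that, if $r_n\to\infty$ and $r_n\le c_0\sqrt{\log n}$, then*
$$\mathbb P(S_n>B_nr_n^m)\sim\mathcal C\,\bar\Phi(r_n).$$

**Corollary 3.5 (Hermite processes).** *Let $Z$ be the Hermite process of order $m\ge2$ and index $H\in(1/2,1)$, with $\mathbb EZ(1)^2=1$. Define $\Lambda_m$ and $\mathcal C$ with $d=0$ and $\alpha=2(1-H)/m$.*

(a) *As $x\to\infty$,*
$$\mathbb P(Z(1)>x)\sim\frac{\mathcal C}{\sqrt{2\pi}}\Big(\frac x{\Lambda_m}\Big)^{-1/m}\exp\Big\{-\frac12\Big(\frac x{\Lambda_m}\Big)^{2/m}\Big\}.$$

(b) *Let $\phi\ge1$ be nondecreasing. Each of the events*
$$\{Z(t)>\Lambda_mt^H\phi(t)^m\text{ i.o. as }t\to\infty\},\qquad \{Z(t)>\Lambda_mt^H\phi(1/t)^m\text{ i.o. as }t\downarrow0\}$$
*has probability $0$ or $1$ according as*
$$\int_1^\infty\phi(t)^{(1-H)/(m-1+H)}e^{-\phi(t)^2/2}\,\frac{dt}t$$
*converges or diverges. The same holds for $|Z|$.*

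## 4. Reduction to the leading chaos

Part (a) below is a version of the reduction of Taqqu (1977) and Moldavskaya (2026a). Part (b) will give a zero–one law.

**Lemma 4.1.** (a) *For some $\delta>0$, $\mathbb E\max_{k\le n}R_k^2\le Cv_n^2n^{-\delta}$. Hence $R_n=o(v_n)$ a.s.*

(b) *Let $h$ be a finite linear combination of the $e_s$. Then*
$$\sum_{t\le n}a_tH_m(X_t+\langle h,e_t\rangle)-T_n=o(v_n)\quad\text{a.s.}$$

*Proof.* If the Hermite expansion of $g$ has no terms of order less than $i$, then $|\mathbb Eg(X_s)g(X_t)|\le\mathbb Eg(X_1)^2\,|\rho(s-t)|^i$. Schur's test and Lemma A.3(i) give
$$\mathbb E\max_{k\le n}\Big(\sum_{t\le k}c_tg(X_t)\Big)^2\le C\log^2(2n)\,\mathbb Eg(X_1)^2\sum_{|s|<n}|\rho(s)|^i\sum_{t\le n}c_t^2 .$$
For (a), take $i=m+1$ and $c_t=a_t$. The right side is at most $n^{\tau+o(1)}$, where $\tau=(1-\alpha(m+1))_++1-2d<2H$.

In (b), the difference is
$$\sum_{j=1}^m\binom mj\sum_{t\le n}a_t\langle h,e_t\rangle^jH_{m-j}(X_t),$$
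and $|\langle h,e_t\rangle|\le t^{-\alpha+o(1)}$. For the $j$-th term the exponent is $\tau=1-\alpha(m-j)+(1-2d-2\alpha j)_+$, which is less than $2H$ by (2.1). The almost-sure statements follow from Borel–Cantelli along $n=2^k$. ∎

## 5. The variational problem

In this section $\|\cdot\|_s$ is the norm of $L^s(w)$, and $\langle\cdot,\cdot\rangle$ is the pairing with weight $w$.

Since $d_++\alpha m<1$, the map $x\mapsto K(x-\cdot)$ is continuous from $[0,2]$ to $L^m(w)$. Hence $\mathcal K:L^q(w)\to C[0,2]$ is compact. It is symmetric and nonnegative definite, because $K$ has a positive Fourier transform. Therefore its norm from $L^q(w)$ to $L^m(w)$ is $\kappa$.

**Lemma 5.1 (Nondegeneracy).** *Let $u\in C[0,1]$ be positive, with $\mathcal K(u^p)=\theta u$. Then the second eigenvalue of $\mathcal Tz=\theta^{-1}\mathcal K(u^{p-1}z)$ on $L^2(wu^{p-1})$ is less than $1/p$.*

*Proof.* The operator is self-adjoint and nonnegative. It is Hilbert–Schmidt because $\iint w(x)w(y)K(x-y)^2<\infty$.

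Put $h=\theta^{-1}wu^p$ on $(0,1)$ and $h=0$ elsewhere. Then $u=K*h$. Convolution with $K$ raises local Hölder–Zygmund regularity by $1-\alpha$ (Stein, 1970, Chapter V). Since $u>0$, iteration gives $u\in C^\infty(0,1)$. Write $\pi=hu$.

*Step 1: a first integral.* For $0<z<1$ define
$$\Gamma(z)=2\iint_{x<z<y}\frac{h(x)h(y)}{(y-x)^{\alpha+1}}\,dx\,dy\ \ge0 .$$
We have $u'(x)=-\alpha\,\mathrm{p.v.}\!\int(x-y)^{-1}K(x-y)h(y)\,dy$. For $\psi\in C_c^\infty(0,1)$, Fubini's theorem and symmetrization give
$$\int\Gamma\psi'=\iint\frac{\psi(x)-\psi(y)}{x-y}K(x-y)h(x)h(y)\,dx\,dy=-\frac2\alpha\int hu'\psi .$$
Thus $\Gamma'=\frac2\alpha hu'$. Since $\pi'=-d\pi/x+mhu'$, the function $\Omega=\pi-\frac{\alpha m}2\Gamma$ satisfies
$$\Omega'=-d\pi/x .\tag{5.1}$$
As $\alpha<1$, $\Gamma$ tends to zero at any endpoint near which $h$ is bounded. If $d\le0$, then $\Omega$ is nondecreasing and $\Omega(0+)\ge0$. If $d>0$, then $\Omega$ is decreasing and $\Omega(1-)>0$. In both cases $\Omega\ge0$.

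*Step 2: the second variation.* Put
$$\mathcal Q(f)=\frac1p\int f^2\frac uh-\int f\,(K*f).$$
Every $f\in C_c^\infty(0,1)$ with integral zero has the form $f=(h\eta)'$ with $\eta\in C_c^\infty(0,1)$. Write $\zeta=\eta/x$ and $D=\eta'-d\zeta$, so that $f=h(D+p\eta u'/u)$.

Let $g$ be integrable, supported in $[0,1]$ and smooth in $(0,1)$, and let $\psi\in C_c^\infty(0,1)$. Integration by parts gives
$$\int(K*g)'\psi'=\frac{\alpha(\alpha+1)}2\iint_{\mathbb R^2}\frac{(g(x)-g(y))(\psi(x)-\psi(y))}{|x-y|^{\alpha+2}}\,dx\,dy .$$
Apply this to $(g,\psi)=(h\eta,h\eta)$ and to $(g,\psi)=(h,h\eta^2)$, and subtract. The difference of the numerators is $h(x)h(y)(\eta(x)-\eta(y))^2$. For $x<y$ we have $(\eta(x)-\eta(y))^2\le(y-x)\int_x^y\eta'^2$. Hence
$$\int f\,(K*f)\le\int u'(h\eta^2)'+\frac{\alpha(\alpha+1)}2\int\Gamma\eta'^2 .$$
A direct expansion gives
$$\frac1pf^2\frac uh-u'(h\eta^2)'=\frac1p\pi D^2-d\,hu'\frac{\eta^2}x .$$
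Substitute $hu'=\frac\alpha2\Gamma'$ and integrate by parts, using $(\eta^2/x)'=2\eta'\zeta-\zeta^2$. The result is
$$m\,\mathcal Q(f)\ge\frac mp\int\pi D^2-\int(\pi-\Omega)\chi,\qquad \chi=(1+\alpha)\eta'^2-d(2\eta'\zeta-\zeta^2).\tag{5.2}$$

*Step 3: coercivity.* Suppose first that $d\le0$. Then
$$\chi=D^2+\alpha\eta'^2+(d-d^2)\zeta^2\le D^2+\alpha(D+d\zeta)^2-(d\zeta)^2\le\frac{D^2}{1-\alpha}.$$
Since $0\le\pi-\Omega\le\pi$, inequality (5.2) yields
$$m\mathcal Q(f)\ge\Big(\frac mp-\frac1{1-\alpha}\Big)\int\pi D^2 .$$
The coefficient is positive precisely when $\alpha m<1$.

Now let $d>0$. Write
$$\chi=(1+\alpha)(\eta'-\zeta)^2+(1+\alpha-d)(\eta^2/x)' .$$
By $\Omega\ge0$ and (5.1), $\int\Omega\chi\ge(1+\alpha-d)d\int\pi\zeta^2$. Moreover,
$$\chi-(1+\alpha-d)d\zeta^2=D^2+\alpha(\eta'^2-d\zeta^2)=D^2+\frac\alpha{1-d}\big(D^2-d(\eta'-\zeta)^2\big).$$
So (5.2) yields
$$m\mathcal Q(f)\ge\Big(\frac1p-\frac\alpha{1-d}\Big)\int\pi D^2 .$$
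The coefficient is positive because $d+\alpha p<1$. In both cases,
$$\mathcal Q(f)\ge c\int\pi D^2 .\tag{5.3}$$

*Step 4: conclusion.* Suppose the second eigenvalue is at least $1/p$. Choose $z\ne0$ in the span of the first two eigenfunctions such that $f=zh/u$ has integral zero. Then $\mathcal Q(f)\le0$.

The form $\mathcal Q$ is continuous on $L^2(u/h)$, and this space embeds continuously in $L^1(0,1)$. Approximate $f$ in it by $f_k=(h\eta_k)'\in C_c^\infty(0,1)$. By (5.3), the functions $D_k=(w\eta_k)'/w$ tend to zero in $L^2_{\rm loc}(0,1)$. Also $w\eta_k$ converges uniformly to $\theta u(x)^{-p}\int_0^xf$. This limit is therefore constant, and it vanishes at $0$. Thus $f=0$, a contradiction. ∎

*Proof of Theorem 3.3.* For $v\in\mathcal S$ put $\mathcal E(v)=\langle\mathcal Kv^p,v^p\rangle>0$. By the Hölder and Cauchy–Schwarz inequalities,
$$\mathcal E(v)\le\|\mathcal Kv^p\|_m=\langle\mathcal Kv^p,\Psi(v)^p\rangle\le\sqrt{\mathcal E(v)\,\mathcal E(\Psi v)} .$$
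So $\mathcal E(\Psi v)\ge\mathcal E(v)$, with equality only if $\Psi v=v$. Along an orbit, $\|\mathcal Kv^p\|_m$ is bounded below, so the orbit is relatively compact in $\mathcal S$. By continuity, each of its limit points is a fixed point.

A fixed point $u$ is positive, so Lemma 5.1 applies to it. Since $\mathcal Tu=u$, the top eigenvalue of $\mathcal T$ is $1$ and is simple. The derivative of $\Psi$ at $u$, in $C[0,1]$, is $pP\mathcal T$, where $P$ is the orthogonal projection of $L^2(wu^{p-1})$ onto $u^\perp$. This operator is compact, and by Lemma 5.1 its spectral radius is less than one. Thus every fixed point attracts a neighbourhood of itself.

It follows that every orbit converges, and that the basins of the fixed points form an open partition of $\mathcal S$. As $\mathcal S$ is connected, there is just one fixed point.

The supremum in (2.2) is attained, by compactness. A maximizer $g$ has constant sign, because $K>0$; say $g\ge0$. Then $\kappa=\langle\mathcal Kg,g\rangle\le\|\mathcal Kg\|_m\le\kappa$. Equality in Hölder's inequality gives $g=v^p$, with $v=\kappa^{-1}\mathcal Kg\in\mathcal S$. Hence $v=u$. ∎

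## 6. The extremal directions of the sums

For a symmetric tensor $f$ of order $i$, write $f(x)=\langle f,x^{\otimes i}\rangle$, and let $\|f\|$ be its Hilbert–Schmidt norm. The variable $T_n$ is the multiple Wiener integral of $f_n=\sum_{t\le n}a_te_t^{\otimes m}$.

**Proposition 6.1.** *We have $\lambda_n\sim\kappa^{m/2}v_n$ and $\|f_n\|^2\sim Iv_n^2$. For large $n$ there are unit vectors $\xi_n$ with the following properties.*

(a) $f_n(\xi_n)=\lambda_n$ *and* $\lambda_n\xi_n=\sum_{t\le n}a_t\langle e_t,\xi_n\rangle^pe_t$.

(b) $c\le\rho(n)^{-1/2}\langle e_t,\xi_n\rangle\le C$ *for* $1\le t\le2n$.

(c) *The ordered eigenvalues $(\mu_{j,n})_j$ of $M_n=\lambda_n^{-1}\sum_{t\le n}a_t\langle e_t,\xi_n\rangle^{m-2}e_t\otimes e_t$ converge in $\ell^2$ to $(\mu_j)_j$. Those on $\xi_n^\perp$ are the $\mu_{j,n}$ with $j\ge2$.*

(d) *For some $c_1\in(0,1/2)$, all real $s$ and all $h\perp\xi_n$,*
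$$|f_n(s\xi_n+h)|\le\lambda_n\big(s^2+(1-c_1)\|h\|^2\big)^{m/2}.$$

*Proof.* Here $L^s$ refers to Lebesgue measure on $(0,1)$. Put
$$w_n(x)=\frac{a_{\lceil nx\rceil}}{a_n},\qquad \mathsf e_n(x)=\frac{e_{\lceil nx\rceil}}{\sqrt{\rho(n)}},\qquad K_n(x,y)=\langle\mathsf e_n(x),\mathsf e_n(y)\rangle .$$
Define $V_n:\mathfrak H\to L^m$ by $V_n\xi=w_n^{1/m}\langle\mathsf e_n(\cdot),\xi\rangle$. Then $\lambda_n=v_n\kappa_n^{m/2}$, where $\kappa_n=\|V_n\|^2$. The operator $V_nV_n^*:L^q\to L^m$ has norm $\kappa_n$ and kernel
$$\widetilde K_n(x,y)=w_n(x)^{1/m}K_n(x,y)w_n(y)^{1/m}.$$
Let $\widetilde K(x,y)=w(x)^{1/m}K(x-y)w(y)^{1/m}$. By Lemma A.2, $\delta_n=\|\widetilde K_n-\widetilde K\|_{L^m((0,1)^2)}\to0$. The operator $\widetilde K$ is isometrically equivalent to $\mathcal K$, and its maximizers are $\pm g_*$, where $g_*=w^{1/q}u^p$. Therefore
$$|\kappa_n-\kappa|\le\delta_n,\qquad \|f_n\|^2=v_n^2\iint\widetilde K_n^m=v_n^2(I+O(\delta_n)).\tag{6.1}$$

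Let $x_n$ be unit vectors with $\|V_nx_n\|_m^2\to\kappa$, possibly along a subsequence. Put
$$g_n=\operatorname{sgn}(V_nx_n)\,|V_nx_n|^p/\|V_nx_n\|_m^p ,$$
a unit vector of $L^q$. Then $\langle V_n^*g_n,x_n\rangle\to\sqrt\kappa$ and $\|V_n^*g_n\|\le\sqrt{\kappa_n}$. So $\|V_n^*g_n-\sqrt\kappa\,x_n\|\to0$ and $\int g_n\widetilde Kg_n\to\kappa$. Since $\widetilde K$ is compact, every weak limit point of $g_n$ is $\pm g_*$. Uniform convexity upgrades weak convergence to norm convergence. After changing the signs of some $x_n$,
$$g_n\to g_*\ \text{ in }L^q,\qquad \|x_n-\kappa^{-1/2}V_n^*g_*\|\to0 .\tag{6.2}$$

Let $\xi_n$ be a maximizer in the definition of $\lambda_n$, with its sign chosen as in (6.2). For this vector, $V_n^*g_n=\sqrt{\kappa_n}\,\xi_n$ exactly. By Lemma A.2 and Hölder's inequality,
$$\langle\mathsf e_n(x),\xi_n\rangle=\kappa_n^{-1/2}\int_0^1K_n(x,y)w_n(y)^{1/m}g_n(y)\,dy\longrightarrow\kappa^{-1/2}\mathcal K(u^p)(x)$$
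uniformly on $(0,2]$. The limit is continuous and positive on $[0,2]$. This proves (b). The absolute values in the definition of $\lambda_n$ can now be dropped, and (a) is the Lagrange condition.

The operator $M_n=\kappa_n^{-m/2}V_n^*(V_n\xi_n)^{m-2}V_n$ has the same nonzero eigenvalues as the kernel
$$\kappa_n^{-m/2}\,(V_n\xi_n)(x)^{(m-2)/2}\,\widetilde K_n(x,y)\,(V_n\xi_n)(y)^{(m-2)/2}.$$
We have $V_n\xi_n\to\sqrt\kappa\,w^{1/m}u$ in $L^m$. By Hölder's inequality, this kernel converges in $L^2((0,1)^2)$ to the symmetrized kernel of the operator in Theorem 3.3. The Hoffman–Wielandt inequality gives convergence of the eigenvalues in $\ell^2$. Since $M_n\xi_n=\xi_n$ and $\mu_2<1$, (c) follows.

For (d) it suffices, by homogeneity, to show that $|f_n(x)|/\lambda_n\le1-c\|h\|^2$ for unit vectors $x=s\xi_n+h$. By (a), the expansion in $h$ has no linear term. So
$$|f_n(x)|/\lambda_n\le1-\tfrac m2(1-p\mu_{2,n})\|h\|^2+C\|h\|^3 .$$
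As $p\mu_{2,n}\to p\mu_2<1$, this settles the case $\|h\|\le\varepsilon$ for a small fixed $\varepsilon$. On $\|h\|\ge\varepsilon$ the ratio is bounded away from one for large $n$, by (6.2). ∎

Since $A_n^2=(J_m^2/m!)\|f_n\|^2+\operatorname{Var}R_n$, formula (6.1) and Lemma 4.1 give
$$B_n=\Lambda_mA_n\big(1+O(\delta_n+n^{-\delta})\big).\tag{6.3}$$

The next lemma explains the exponent in the test: the direction $\xi_n$ turns as quickly as the *linear* partial sums decorrelate.

**Lemma 6.2.** *There are $\varepsilon_0\in(0,1)$ and $b_0$ such that, for large $n$:*

(a) *If $n\le k\le l$, then $0\le\langle\xi_k,\xi_l\rangle\le C(k/l)^{\alpha/4}$.*

(b) *If $n\le k<l\le(1+\varepsilon_0)n$ and $l-k\ge b_0$, then $\|\xi_k-\xi_l\|\ge c\,\sigma_{l-k}/\sigma_n$.*

*Proof.* By Proposition 6.1(a,b),
$$0\le\langle\xi_k,\xi_l\rangle=\lambda_k^{-1}\sum_{t\le k}a_t\langle e_t,\xi_k\rangle^p\langle e_t,\xi_l\rangle\le C\sqrt{\rho(l)/\rho(k)} .$$
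Potter's bound gives (a).

For (b), put
$$\nabla(x)=\sum_{t\le k}a_t\langle e_t,x\rangle^pe_t,\qquad z=\sum_{k<t\le l}a_t\langle e_t,\xi_l\rangle^pe_t .$$
Then $z=\lambda_l\xi_l-\lambda_k\xi_k+\nabla(\xi_k)-\nabla(\xi_l)$. On the unit ball, $\nabla$ is Lipschitz with constant $p\|f_k\|\le C\lambda_n$. Also
$$0\le\lambda_l-\lambda_k\le f_l(\xi_l)-f_k(\xi_l)\le C\lambda_n(l-k)/n .$$
Therefore
$$\|z\|\le C\lambda_n\big(\|\xi_k-\xi_l\|+(l-k)/n\big).$$
The coefficients of $z$ are positive and comparable to $\lambda_n/\sigma_n$, and $\rho$ has only finitely many negative values. Hence
$$\|z\|^2\ge(\lambda_n/\sigma_n)^2\big(c\sigma_{l-k}^2-C(l-k)\big)\ge c(\lambda_n\sigma_{l-k}/\sigma_n)^2$$
if $b_0$ is large. By (A.2), the term $(l-k)/n$ is negligible compared with $\sigma_{l-k}/\sigma_n$ when $\varepsilon_0$ is small. ∎

## 7. Upper bound and exact tails

Fix a large $n$ and a level $r$ with $r_0\le r\le\log n$, where $r_0$ is a large constant. Write $b=b(n,r)\le n$ and $\xi=\xi_n$. On the span of $e_1,\dots,e_{2n}$, the process $W$ is represented by a standard Gaussian vector $N\xi+Y$. Here $N=W(\xi)$, and $Y\perp\xi$ is independent of $N$.

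For $n\le k\le n+b$ put $g_k=f_k/\lambda_n$. Let $g_k^{(i)}$ be the tensor of order $i$ on $\xi^\perp$ obtained by contracting $m-i$ indices with $\xi$ and projecting the others onto $\xi^\perp$. Proposition 6.1(a) gives $g_n^{(0)}=1$ and $g_n^{(1)}=0$.

Write ${:}g{:}$ for the Wick polynomial of $g$ (Janson, 1997, Chapter 3). We use the two binomial formulas
$$\frac{T_k}{\lambda_n}=\sum_{i=0}^m\binom miH_{m-i}(N)\,{:}g_k^{(i)}{:}(Y),\tag{7.1}$$
$${:}g{:}(y+h)=g(h)+\sum_{j=1}^i\binom ij\big\langle Z_j(g,y),h^{\otimes(i-j)}\big\rangle .\tag{7.2}$$
In (7.2), $g$ has order $i$, and $Z_j(g,y)$ is the tensor-valued Wick polynomial in $j$ of its indices. It is linear in $g$, and $\mathbb E\|Z_j(g,Y)\|^2=j!\|g\|^2$.

**Proposition 7.1.** *There are constants $c_2\in(0,1/2)$ and $C$, independent of $n$ and $r$, and a function $\Delta\ge0$ of $Y$, such that $\mathbb P(\Delta>t)\le\bar\Phi(t)$ for $t\ge0$ and*
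$$\Big\{\max_{n\le k\le n+b}|F_k|>r^m\Big\}\subset\big\{N^2+(1-c_2)\Delta^2\ge r^2-C\big\}.$$

*Proof.* Fix $\gamma\in(1,2-\alpha m)$. By Proposition 6.1(b) and Lemma A.1, for $n\le k<l\le n+b$,
$$\|g_l-g_k\|^2\le C\Big(\frac{l-k}n\Big)^\gamma,\qquad \|g_l^{(1)}-g_k^{(1)}\|^2\le\frac C{\sigma_n^2}\sum_{k<s,t\le l}|\rho(s-t)|\le\frac C{r^2}\Big(\frac{l-k}b\Big)^\gamma .\tag{7.3}$$
In particular, $\|g_k-g_n\|\le Cr^{-1/2}$ and $\|g_k^{(1)}\|\le C/r$.

Let $\mathcal A$ be the closed set of $y$ such that, for all $n\le k\le n+b$ and $1\le j\le i\le m$,
$$\|Z_j(g_k^{(i)},y)\|\le C_0,\qquad |Z_1(g_k^{(1)},y)|\le C_0/r .$$
By (7.3), Lemma A.3(ii) and Chebyshev's inequality, we can fix $C_0$, independent of $n$ and $r$, with $\mathbb P(Y\in\mathcal A)\ge1/2$. Put $\Delta=\operatorname{dist}(Y,\mathcal A)$. The Gaussian isoperimetric inequality (Borell, 1975) gives $\mathbb P(\Delta>t)\le\bar\Phi(t)$.

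Write $Y=y+h$, with $y\in\mathcal A$ and $\|h\|=\Delta$, and put $x=N\xi+h$. If $\|x\|>2r$, the asserted inequality holds for any $c_2<1/2$. So assume $\|x\|\le2r$.

Insert (7.2) into (7.1), and estimate the terms as follows.

- Replacing $H_{m-i}(N)$ by $N^{m-i}$ in the terms containing $g_k^{(i)}(h)$ costs $O(r^{m-2})$. These terms then add up to $g_k(x)$.
- The terms with $j\ge2$ are $O(r^{m-2})$.
- The terms with $j=1$ and $i\ge2$ are $O(r^{m-2}\Delta)$.
- The term with $j=i=1$ is $O(r^{m-1}/r)$.

Hence
$$|T_k/\lambda_n-g_k(x)|\le Cr^{m-2}(1+\Delta).$$

Put $\varrho^2=N^2+(1-c_1)\Delta^2$. Apply Proposition 6.1(d) to $g_n(x)$, and expand $(g_k-g_n)(x)$ in $h$. Since $(g_k-g_n)(\xi)\ge0$, the bounds following (7.3) give
$$|g_k(x)|\le g_k(\xi)\varrho^m+Cr^{m-2}(\Delta+r^{-1/2}\Delta^2).$$
By the definition of $\lambda_k$, we have $1\le g_k(\xi)\le\lambda_k/\lambda_n$. Consequently
$$|F_k|\le\varrho^m+Cr^{m-2}(1+\Delta+r^{-1/2}\Delta^2).$$
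If $\varrho\le r$, then $r^m-\varrho^m\ge r^{m-2}(r^2-\varrho^2)$. So, whether or not $\varrho\le r$, the inequality $|F_k|>r^m$ implies
$$r^2\le\varrho^2+C(1+\Delta+r^{-1/2}\Delta^2).$$
For large $r_0$ this gives the claim with $c_2=c_1/2$. ∎

Since $N$ and $\Delta$ are independent, Lemma A.4(i) yields
$$\mathbb P\Big(\max_{n\le k\le n+b}|F_k|>r^m\,\Big|\,Y\Big)\le C\,\bar\Phi(r)\,e^{(1-c_2/2)\Delta^2/2}.\tag{7.4}$$
The exponential factor is bounded in $L^{1+\varepsilon}$ for some $\varepsilon>0$, uniformly in $n$ and $r$. By Lemma A.1, the interval $[n,2n]$ is covered by $O(\nu(n,r))$ blocks $[n',n'+b(n',r)]$. Therefore
$$\mathbb P\Big(\max_{n\le k\le2n}|F_k|>r^m\Big)\le C\,\Pi(n,r),\qquad r_0\le r\le\log n .\tag{7.5}$$

*Proof of Theorem 3.4.* Let $r=r_n\to\infty$ with $r\le\log n$, and put $Q_n={:}g_n^{(2)}{:}(Y)$. By (7.1), $F_n$ is a polynomial in $N$,
$$F_n=N^m+\binom m2(Q_n-1)N^{m-2}+\text{terms of lower degree},$$
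whose coefficients are functions of $Y$ that are bounded in $L^2$.

Consider an event on which these coefficients are bounded by a fixed constant. There, for large $r$, the inequality $F_n>r^m$ is equivalent to
$$N>r+\frac{p(1-Q_n)/2+o(1)}r$$
or, when $m$ is even, to this or an inequality of the same form for $-N$. The $o(1)$ is uniform on the event. Thus
$$\frac{\mathbb P(F_n>r^m\mid Y)}{\bar\Phi(r)}-\epsilon_me^{p(Q_n-1)/2}\longrightarrow0\quad\text{in probability}.$$
The first term is uniformly integrable, by (7.4). The variable $Q_n$ has the law of $\sum_{j\ge2}\mu_{j,n}(N_j^2-1)$, with independent standard normal $N_j$. By Proposition 6.1(c) and $p\mu_2<1$, the second term is uniformly integrable too, and its expectation tends to $\mathcal C$. Hence
$$\mathbb P(F_n>r_n^m)\sim\mathcal C\,\bar\Phi(r_n)\qquad(r_n\to\infty,\ r_n\le\log n).\tag{7.6}$$

By Lemma 4.1, $\mathbb P(|R_n|>B_nn^{-\delta/4})\le Cn^{-\delta/2}$. This is $o(\bar\Phi(r_n))$ when $r_n\le c_0\sqrt{\log n}$ and $c_0^2<\delta$. In that range, changing $r_n^m$ by $n^{-\delta/4}$ changes $\bar\Phi(r_n)$ by a factor $1+o(1)$. ∎

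## 8. Lower bound

**Proposition 8.1.** *There are an integer $M\ge3$ and constants $c,r_0>0$ with the following property. Let $n$ be large, let $n_j=M^jn$, and let $r_0\le r_j\le\log n_j$ for $0\le j\le J$. Then*
$$\mathbb P\Big(\max_{n_j\le k\le2n_j}F_k\ge r_j^m+1\text{ for some }j\Big)\ge c\min\{1,\Sigma\},\qquad \Sigma=\sum_{j=0}^J\Pi(n_j,r_j).$$

*Proof.* Put $b_j=b(n_j,r_j)$, $\Pi_j=\Pi(n_j,r_j)$ and $N_k=W(\xi_k)$. Let $\mathcal G_j$ consist of the points $n_j+ib_j$, $i\ge0$, that lie in $[n_j,(1+\varepsilon_0)n_j]$. Then $|\mathcal G_j|\asymp\nu(n_j,r_j)$.

Apply (7.1) with $n=k$. With probability at least $1/2$, all the Wick polynomials in that formula are bounded by a fixed constant. Call this event $O_k$; it is independent of $N_k$. On $O_k\cap\{N_k\ge1\}$ we have $F_k\ge N_k^{m-2}(N_k^2-C)$. For $k\in\mathcal G_j$, put
$$E_k=O_k\cap\{N_k>r_j+C_1/r_j\}.$$
If $C_1$ is large, then $F_k\ge r_j^m+1$ on $E_k$. Moreover $\mathbb P(E_k)\ge c\bar\Phi(r_j)$. So the number $V$ of these events that occur satisfies $\mathbb EV\ge c\Sigma$.

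To bound $\mathbb EV^2$ we discard the $O_k$, which leaves Gaussian events only.

Let $k,l\in\mathcal G_j$ with $l-k=ib_j$ and $i\ge1$. By Lemma 6.2(b) and (A.2),
$$1-\langle\xi_k,\xi_l\rangle\ge c\,\sigma_{ib_j}^2/\sigma_{n_j}^2\ge c\,i/r_j^2 .$$
Lemma A.4(ii) gives $\mathbb P(E_k\cap E_l)\le\bar\Phi(r_j)e^{-ci}$. Pairs within $\mathcal G_j$, including the diagonal, thus contribute $O(\Pi_j)$.

By Lemma 6.2(a), we can choose $M$ so that $0\le\langle\xi_k,\xi_l\rangle\le4^{-|j-j'|}$ for $k\in\mathcal G_j$, $l\in\mathcal G_{j'}$ and $j\ne j'$. Suppose that $r_j\le r_{j'}$. By Lemma A.4(iii) and $\nu(n,r)\le Cr^2$, these pairs contribute at most
$$C\Pi_j\Pi_{j'}+C4^{-|j-j'|}\,\Pi_j\,r_{j'}^3e^{-r_{j'}^2/4}\le C\Pi_j\Pi_{j'}+C4^{-|j-j'|}\Pi_j .$$
Summation gives $\mathbb EV^2\le C(\Sigma+\Sigma^2)$. The proposition follows from $\mathbb P(V>0)\ge(\mathbb EV)^2/\mathbb EV^2$. ∎

## 9. Proofs of the integral tests

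*Proof of Theorem 3.1.* The first assertion is (6.3).

Put $\phi_n^*=2\sqrt{\log\log n}$. By Lemma A.1, $\bar\Phi(r)/b(n,r)\le Cr^2\bar\Phi(r)/n$ for $r\le\log n$. For $r>\log n$ the same quantity is at most $\bar\Phi(\log n)$. So the terms of $\mathcal I(\phi)$ with $\phi_n\ge\phi_n^*$ have a finite sum, and $\mathcal I(\phi^*)<\infty$. The convergence half of the theorem for $\phi^*$ will show that $|S_n|\le B_n(\phi_n^*)^m$ eventually. We may therefore replace $\phi$ by $\min\{\phi,\phi^*\}$, and we assume $\phi\le\phi^*$ for large $n$.

By monotonicity and Lemma A.1, for every integer $M\ge2$,
$$\mathcal I(\phi)<\infty\quad\Longleftrightarrow\quad\sum_j\Pi(M^j,\phi_{M^j})<\infty .\tag{9.1}$$

Suppose $\mathcal I(\phi)<\infty$. Then $\phi_n\to\infty$. Apply (7.5) with $n=2^j$ and $r^m=\phi_{2^j}^m-1$. Since $m\ge2$, we have $r=\phi_{2^j}-O(1/\phi_{2^j})$, and so $\Pi(n,r)\le C\Pi(2^j,\phi_{2^j})$. By Borel–Cantelli, $|F_n|\le\phi_n^m-1$ eventually, almost surely. Lemma 4.1(a) gives $S_n/B_n-F_n\to0$, which proves the convergence half.

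Suppose $\mathcal I(\phi)=\infty$, and put $\Theta=\limsup_n(F_n-\phi_n^m)$. Apply Proposition 8.1 to blocks $[M^j,2M^j]$ with levels $\max\{r_0,\phi_{M^{j+1}}\}$, starting from an arbitrarily large $j$. By (9.1) and Lemma A.1, enough blocks give $\Sigma\ge1$. Hence $\mathbb P(\Theta\ge1)\ge c$.

By Lemma 4.1(b), $\Theta$ is almost surely unchanged by the shift $X_t\mapsto X_t+\langle h,e_t\rangle$, for each $h$ in the linear span of the $e_s$. The Cameron–Martin formula gives
$$\mathbb E\big[\mathbf 1_{\{\Theta\ge1\}}e^{W(h)-\|h\|^2/2}\big]=\mathbb P(\Theta\ge1)$$
for all such $h$. These exponentials are total in $L^2$, so the indicator is almost surely constant. Thus $\Theta\ge1$ almost surely, and Lemma 4.1(a) completes the proof. ∎

*Proof of Corollary 3.2.* As before, we may assume $\phi\le\phi^*$. A bounded $\phi$ is handled by comparison with $\sqrt{\log\log n}$, so assume also that $\phi_n\to\infty$.

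By Lemma A.2 and (6.3), $B_n/(\Lambda_mA_n)=1+O(1/\log\log n)$. Hence $\Lambda_mA_n\phi_n^m$ lies between the two boundaries $B_n(\phi_n\pm C/\phi_n)^m$. The sequences $\phi_n\pm C/\phi_n$ are eventually nondecreasing, and their normal tails are comparable to $\bar\Phi(\phi_n)$.

For $r\le2\phi_n^*$ and large $n$, we have $b(n,r)\ge cn/r^2\ge n/\log n$. So (A4) and $\sigma_k^2\asymp k^{2\beta}L(k)$ give $\nu(n,r)\asymp r^{1/\beta}$. Since $1/\beta-1=\alpha/(2-\alpha)$, the test follows from Theorem 3.1.

For $\phi_n^2=2\log\log n+\tau\log\log\log n$, the series converges exactly when $\tau>2+\alpha/(2-\alpha)$. This gives the last assertion. ∎

*Proof of Corollary 3.5.* Take fractional Gaussian noise of index $\beta$, with $a_t\equiv1$. The non-central limit theorem (Dobrushin and Major, 1979; Taqqu, 1979) states that $T_{\lfloor nt\rfloor}/\sqrt{\operatorname{Var}T_n}$ converges weakly to the continuous process $Z(t)$, in the Skorokhod space on each bounded interval. Hence
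$$F_{\lfloor nt\rfloor}\Rightarrow\widehat Z(t):=\frac{Z(t)}{\Lambda_mt^H}$$
on compact subintervals of $(0,\infty)$.

Since (7.6) holds for every admissible sequence $r_n$,
$$\lim_{r\to\infty}\limsup_{n\to\infty}\big|\mathbb P(F_n>r^m)/\bar\Phi(r)-\mathcal C\big|=0 .$$
The portmanteau theorem, applied at the levels $r$ and $r+r^{-2}$, proves (a).

For fixed $r$ we have $\nu(n,r)\to r^{1/\beta}$. Let $n\to\infty$ in (7.5), which concerns an open event, and in Proposition 8.1, which concerns a closed one. For levels at least $r_0$, we obtain
$$\mathbb P\Big(\sup_{[1,2]}|\widehat Z|>r^m\Big)\le Cr^{1/\beta}\bar\Phi(r),$$
$$\mathbb P\Big(\sup_{[M^j,2M^j]}\widehat Z\ge r_j^m+1\text{ for some }j\Big)\ge c\min\Big\{1,\sum_jr_j^{1/\beta}\bar\Phi(r_j)\Big\}.$$
The law of $\widehat Z$ is invariant under dilations of time. So the first bound holds on every interval $[t,2t]$, and the second holds for every finite range of integers $j$.

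Note that $1/\beta-1=(1-H)/(m-1+H)$. As in the proof of Theorem 3.1, each event in (b) has probability zero if the integral converges, and positive probability if it diverges.

Since $\phi$ is monotone, each event is mapped into itself by one of the dilations $t\mapsto2^{\pm1}t$. It is therefore invariant up to a null set. In the representation of $Z$ as a multiple Wiener integral, this dilation is induced by a unitary dilation of $L^2(\mathbb R)$ whose powers tend weakly to zero. It is thus mixing, and positive probability implies probability one. ∎

## 10. Conclusion

For every rank $m\ge2$, the upper envelope of the sums is described by a single Gaussian integral test. The rank and the weights determine the normalization $B_n$ and the tail constant $\mathcal C$. The series is determined by the memory of the underlying Gaussian sequence alone. The reason is that a large value of $S_n$ is produced in the single direction $\pm\xi_n$, and this direction turns at the speed of the linear partial sums.

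Some questions are not settled here. For even $m$, our results describe $S_n$ from above and $|S_n|$, but not the smaller negative excursions. We make no claim on the boundary of the region (2.1). The constants $\Lambda_m$ and $\mathcal C$ are determined by $u$, but we do not have closed forms for them.

## Appendix

We use Karamata's theorem, Potter's bounds and the uniform convergence theorem as stated in Bingham, Goldie and Teugels (1987, Chapter 1).

**Lemma A.1 (Block lengths).** *Put $s_i(n)=\sum_{s,t\le n}|\rho(s-t)|^i$ for $1\le i\le m$. Then $s_i(n)\asymp n^2\rho(n)^i$ and $s_1(n)\sim\sigma_n^2$. For $\gamma<2-\alpha m$ and $\beta'\in(\beta,1)$,*
$$s_i(k)\le C(k/l)^\gamma s_i(l)\qquad(1\le k\le l),\tag{A.1}$$
$$c(l/k)^{1/2}\le\sigma_l/\sigma_k\le C(l/k)^{\beta'}\qquad(k_0\le k\le l).\tag{A.2}$$
*Uniformly for $1\le r\le\log n$, as $n\to\infty$, we have $b(n,r)\to\infty$, $\sigma_{b(n,r)}\sim\sigma_n/r$ and $cr\le\nu(n,r)\le Cr^2$. In this range,*

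- $\nu(n',r')\asymp\nu(n,r)$ *if $n'\asymp n$ and $r'\asymp r$;*
- $\Pi(n,r')\le C\Pi(n,r)$ *if $r\le r'$.*

*Proof.* By Karamata's theorem, $s_i$ is regularly varying of index $2-\alpha i$, and $\sigma$ is regularly varying of index $\beta\in(1/2,1)$. Potter's bounds give (A.1) and (A.2).

Since $\sigma_b\ge\sigma_n/\log n$, we have $b\to\infty$. The minimality of $b$ then gives $\sigma_b\sim\sigma_n/r$. The statements on $\nu$ follow from (A.2), which also gives $\nu(n,r')\le C(r'/r)^2\nu(n,r)$ for $r\le r'$. Finally, $r'^2\bar\Phi(r')\le Cr^2\bar\Phi(r)$ for $1\le r\le r'$. ∎

**Lemma A.2 (Kernel convergence).** *In the notation of Section 6, $\delta_n\to0$ and*
$$\sup_{0<x\le2}\big\|K_n(x,\cdot)w_n^{1/m}-K(x-\cdot)w^{1/m}\big\|_{L^m(0,1)}\to0 .$$
*Under* (A4), $\delta_n=O(1/\log\log n)$.

*Proof.* For small $\eta>0$, Potter's bounds give $w_n(y)\le Cy^{-d_+-\eta}$ and $|K_n(x,y)|\le C|x-y|^{-\alpha-\eta}$. By (2.1), the resulting majorants are bounded in $L^{m+\varepsilon}$ for some $\varepsilon>0$. This holds on the square, and also in $y$ uniformly in $x$. Away from the axes and the diagonal, $w_n\to w$ and $K_n\to K$ uniformly. This proves both limits.

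Under (A4), $\widetilde K_n/\widetilde K=1+O(1/\log\log n)$ on the set where $x$, $y$ and $|x-y|$ all exceed $2/\log n$. The complement has measure $O(1/\log n)$. By Hölder's inequality it contributes at most a negative power of $\log n$. ∎

**Lemma A.3 (Maximal inequalities).** *Let $U_0=0,U_1,\dots,U_b$ be random vectors in a Hilbert space.*

(i) *If $\mathbb E\|U_l-U_k\|^2\le\sum_{k<t\le l}c_t^2$ for all $k<l$, then $\mathbb E\max_k\|U_k\|^2\le C\log^2(2b)\sum_tc_t^2$.*

(ii) *If $\mathbb E\|U_l-U_k\|^2\le((l-k)/b)^\gamma$ for all $k<l$, with $\gamma>1$, then $\mathbb E\max_k\|U_k\|^2\le C_\gamma$.*

*Proof.* Each interval $(0,k]$ is a union of dyadic intervals of distinct lengths. Bound the squared maximum of the increments over dyadic intervals of length $2^i$ by the sum of their squares. The $L^2$ norm of this maximum is then at most $(\sum_tc_t^2)^{1/2}$ in (i), and at most $(2^i/b)^{(\gamma-1)/2}$ in (ii). Sum over $i$ with $2^i\le b$. ∎

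**Lemma A.4 (Gaussian bounds).** *Let $N,N'$ be jointly standard normal with correlation $\varrho\ge0$, and let $1\le r\le r'$.*

(i) *For $v\ge0$, $\mathbb P(N^2\ge r^2-v)\le C(1+v)e^{v/2}\bar\Phi(r)$.*

(ii) $\mathbb P(N>r,N'>r)\le\bar\Phi(r)e^{-r^2(1-\varrho)/4}$.

(iii) *If $\varrho\le1/4$, then $\mathbb P(N>r,N'>r')\le\bar\Phi(r)\bar\Phi(r')+C\varrho\,e^{-r^2/2-r'^2/4}$.*

*Proof.* For $v\le r^2/2$, part (i) follows from Mills' bounds. For larger $v$, use $\mathbb P(N^2\ge r^2-v)\le2e^{(v-r^2)/2}$ and $r\le\sqrt{2v}$.

The probability in (ii) is at most $\mathbb P(N+N'>2r)=\bar\Phi(r\sqrt{2/(1+\varrho)})$. Now use that $e^{x^2/2}\bar\Phi(x)$ is decreasing.

In (iii), the derivative of the probability with respect to the correlation is the joint density at $(r,r')$. For correlations in $[0,1/4]$, this density is at most $C\exp\{-(r^2+r'^2)/2+rr'/4\}$. Integrate from $0$ to $\varrho$. ∎
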